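\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\BC}{\mathbf{B}}
\newcommand{\LR}{\mathcal{L}_\omega}
\newcommand{\wl}{\omega^{\log}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\SR}{\mathscr{R}}
\newcommand{\UH}{\mathscr{U}}
\newcommand{\SZ}{\mathscr{Z}}
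\newcommand{\ddata}{\vec{\varsigma}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Log GLSM for general targets]{The logarithmic gauged linear sigma model\\ for general targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Janda and Ruan constructed a proper moduli stack of log $R$-maps to hybrid targets and proved two comparison theorems for its virtual cycles. We remove the hybrid hypothesis. By allowing rational trees that are not twisted by the $R$-charge, we obtain a proper Deligne--Mumford stack for every polarized Deligne--Faltings target, with no condition on the $R$-charge. For hybrid targets it is the original stack. We extend both comparison theorems to all gauged linear sigma models that admit the $\infty$-stability. Finally, ordinary log $R$-maps already suffice when the log tangent bundle has non-negative weights, and this bound is optimal.
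\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The gauged linear sigma model}
Witten's gauged linear sigma model (GLSM) \cite{Wi93} is attached to a space $X$ with a $\Gm$-action, the $R$-charge, and a function $W$ of weight one. Its invariants were defined in \cite{FJR18}, following \cite{CL12,CLL15}, by cosection localization \cite{KL13} on a moduli stack that is rarely proper.

Chen, Janda and Ruan \cite{CJR21}, building on the $r$-spin case \cite{CJRS22}, compactified this stack for \emph{hybrid} targets. There $X$ is a vector bundle over a proper base, the $R$-charge acts on the fibers with positive weights, and $X$ is completed to a weighted projective bundle. They proved that stable log $R$-maps form a proper stack \cite[Theorem 1.6]{CJR21}, that a reduced virtual cycle equals the GLSM cycle \cite[Theorem 1.9]{CJR21}, and that it differs from the canonical virtual cycle by a boundary cycle \cite[Theorem 1.11]{CJR21}. General targets were left open in \cite[\S1.2]{CJR21}. Later work treats punctured maps to the divisor at infinity \cite{CJR22} and a derived version for $p$-fields \cite{JL26}. Without log structures, Chang, Guo, Li, Li and Zhou \cite{CGLLZ} found stability conditions for quasimaps to GIT quotients with an arbitrary $R$-charge. Their stacks are proper when the quotient is projective.

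In this paper we extend the three theorems of \cite{CJR21} to general targets.

\subsection{$R$-maps}
Let $\BC=B\Gm$, with universal line bundle $\LR$, and let $\cA=[\A^1/\Gm]$. A \emph{target} is a proper morphism $\fP=[P/\Gm]\to\BC$ of Deligne--Mumford type with the following data.
\begin{itemize}
\item A log structure given by a strict morphism $\fP\to\cA^s$, that is, by $s$ line bundles with sections. We write $D_1,\dots,D_s\subset P$ for their zero loci and $D$ for the union.
\item A \emph{polarization}: an equivariant embedding of the coarse space $\bar P$ in some $\PP^N$, where $\lambda\cdot[x_i]=[\lambda^{q_i}x_i]$ with $q_i\in\ZZ$. One exists whenever $\bar P$ is normal and projective \cite{Su74}.
\end{itemize}
Thus there is a line bundle $L$ on $\fP$ with sections $x_i$ of $L\otimes\LR^{q_i}$ that have no common zero. Put $q_-=\min q_i$ and $q_+=\max q_i$. The target is \emph{smooth} if $P$ is smooth and $\sum D_j$ is a simple normal crossings divisor.

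A \emph{log $R$-map} \cite{CJR21} is a log map $f\colon\cC\to\fP$ from a twisted log curve, with an isomorphism $f^*\LR\cong\wl_{\cC}$. A family of these may have no limit at all, see \cite[\S4.4.6]{CJRS22} and Theorem~\ref{thm:C}(2). A theory for all targets therefore needs more objects.

\begin{definition}\label{def:bubble}
A \emph{contraction} is a morphism $\rho\colon C\to C'$ of pre-stable marked curves which, on each geometric fiber, collapses some trees of rational curves to smooth unmarked points and is an isomorphism elsewhere. These trees are the \emph{bubbles}. A \emph{log $R$-map with bubbles} consists of a log map $f\colon\cC\to\fP$, a contraction $\rho\colon C\to C'$ of the coarse curve of $\cC$, and an isomorphism $f^*\LR\cong\rho^*\wl_{C'}$.
\end{definition}

On a bubble, $f$ is an ordinary map to $P$.

\begin{definition}\label{def:stable}
Fix a real number $A>q_+$. A log $R$-map with bubbles is \emph{$A$-stable} if its geometric fibers satisfy the following.
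\begin{enumerate}
\item The map $f$ is representable, and a component of a bubble on which $f$ is constant has at least three nodes.
\item If a bubble $T$ is attached at the point $p$ of a component $Z\subset C$, then
\[\deg f^*L|_T+\min_i\big(\ord_p(x_i|_Z)+q_i\big)\le A.\]
\item Every component $Z'\subset C'$ satisfies $\deg f^*L|_{\rho^{-1}(Z')}+A\deg\wl_{C'}|_{Z'}>0$.
\end{enumerate}
\end{definition}

\subsection{The moduli stack}
The discrete data are the genus $g$, the sectors and contact orders $\ddata$ at the $n$ markings, and the degree $\beta\colon\Pic(\fP)\to\mathbb Q$.

\begin{theorem}\label{thm:A}
For every target, every $A>q_+$ and all discrete data, the $A$-stable log $R$-maps with bubbles form a proper logarithmic Deligne--Mumford stack $\SR^A_{g,\ddata}(\fP,\beta)$. For a hybrid target there is a choice of polarization and of $A$ for which no bubbles occur and $A$-stability is the stability of \cite{CJR21}.
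\end{theorem}

The inequalities in Definition~\ref{def:stable} are those of \cite{CGLLZ}, with bubbles in place of base points. Using bubbles removes the need for a GIT presentation and makes log structures available. Deducing properness by collapsing bubbles to base points is an idea from the theory of gauged maps \cite{GSW}, and the collapsing morphism goes back to \cite{Gi96}.

\subsection{Comparing virtual cycles}\label{ss:intro-vir}
A \emph{GLSM target} consists of a connected invariant open substack $X$ of a smooth target, a non-zero function $W$ on $X$ of weight one with proper critical locus, and an invariant affine morphism $h\colon\bar X\to\PP^m$ from the coarse space. An $R$-map to $[X/\Gm]$ is \emph{$\infty$-stable} if it is representable and its composition with $h$ is stable on the coarse curve.

This includes every model of \cite{FJR18} with a good lift, which is the hypothesis under which the $\infty$-stability is defined there (Example~\ref{ex:GIT}). The gauge group may be non-abelian, the weights of the $R$-charge may have either sign, and its fixed locus need not be proper.

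Fix smooth proper closed substacks $\Lambda_1,\dots,\Lambda_n$ of the rigidified inertia stack of $X$ on which $W$ vanishes. Examples are narrow sectors and the sectors of compact type of \cite{CJR21}. Let $\SR^\circ$ be the stack of $\infty$-stable $R$-maps of given genus and degree with evaluations in the $\Lambda_i$, and let $[\SR^\circ]_\sigma$ be its cosection localized virtual cycle.

\begin{theorem}\label{thm:B}
For every GLSM target there are a smooth target $\fP$ with $P\setminus D=X$ and a number $A$ with the following properties. The stack $\SR^\circ$ is open in a proper Deligne--Mumford stack $\UH$, obtained from $\SR^A_{g,\ddata}(\fP,\beta)$ by imposing the conditions $\Lambda_i$ and principalizing the boundary. Moreover:
\begin{enumerate}
\item There is a boundary virtual cycle $[\Delta]^{\red}$ such that $[\UH]^{\vir}=[\SR^\circ]_\sigma+[\Delta]^{\red}$ in $A_*(\UH)$.
\item If $n\ge1$, or if $W$ vanishes along no component of $D$, then $\UH$ has a reduced perfect obstruction theory, and $[\UH]^{\red}=[\SR^\circ]_\sigma$.
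\end{enumerate}
\end{theorem}

\subsection{When bubbles are unnecessary}
Let $\fP$ be smooth. At a fixed point of $\bar P$, a finite cover of $\Gm$ acts on the fiber of $\cT=T_P(-\log D)$. Its weights, normalized so that $\LR$ has weight one, are the \emph{log weights} of $\fP$. They are rational numbers, and integers if $P$ is a variety. Let $\SR^{\fin}_{g,\ddata}(\fP,\beta)$ be the stack of representable log $R$-maps, without bubbles, for which the data $(C,f^*L,x_i)$ on the coarse curve have finitely many automorphisms.

\begin{theorem}\label{thm:C}
Let $\fP$ be a smooth target.
\begin{enumerate}
\item If all log weights are non-negative, then $\SR^{\fin}_{g,\ddata}(\fP,\beta)$ is a proper logarithmic Deligne--Mumford stack for all discrete data.
\item If some log weight is at most $-1$, then for some discrete data there is a family in $\SR^{\fin}_{g,\ddata}(\fP,\beta)$ with no limit among log $R$-maps.
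\item Every rational number in $(-1,0)$ is the least log weight of a smooth target for which some $\SR^{\fin}_{g,\ddata}(\fP,\beta)$ is not of finite type.
\end{enumerate}
In particular, when $P$ is a variety, these stacks are all proper if and only if all log weights are non-negative.
\end{theorem}

\begin{remark}
For an individual orbifold target with least log weight in $(-1,0)$, Theorem~\ref{thm:C} does not decide whether bubbles can be avoided. We also do not treat log structures that are not pulled back from $\cA^s$, or the $\epsilon$-stabilities of \cite{FJR18} for finite $\epsilon$.
\end{remark}

\subsection{Plan of the paper}
Section~\ref{sec:rmap} constructs the moduli stack and reduces its properness to a statement about quasimaps. Section~\ref{sec:vir} constructs and compares the virtual cycles. Section~\ref{sec:ex} applies this to hybrid targets and GLSM targets. The statement about quasimaps is proved in Section~\ref{sec:proper}, and Theorem~\ref{thm:C} in Section~\ref{sec:fin}.

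\subsection{Notations}
The ground field $\bk$ is algebraically closed of characteristic zero, and log structures are fine and saturated. Special points are nodes and markings, and $Z^\circ$ is their complement in a component $Z$. A smooth rational component is a \emph{tail} if it has one special point and a \emph{bridge} if it has two. Orders of vanishing of the $x_i$ are taken on coarse curves. A \emph{stratum} of $P$ is a connected component of some $\bigcap_{j\in J}D_j\setminus\bigcup_{j\notin J}D_j$. We often omit pull-backs of bundles and push-forwards of cycles along closed immersions.

In valuative criteria $R=k[[t]]$, where $k\supset\bk$ is algebraically closed, with fraction field $K$ and valuation $v$. We pass to finite extensions of $R$ without comment.

\section{Logarithmic $R$-maps with bubbles}\label{sec:rmap}

\subsection{Logarithmic maps}
We use two facts from the theory of log maps \cite{AC14,Ch14,GS13}, in the form given for twisted curves in \cite[\S2]{CJRS22}.

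\begin{itemize}
\item[(L1)] For fixed contact orders, the morphism that forgets the log structure of a log map to $\cA^s$ is representable and proper.
\item[(L2)] A log map sends each $Z^\circ$ into a single stratum. The degree of $\cO(D_j)$ on a subcurve is the sum of the outgoing contact orders at its markings and at the nodes joining it to the rest of the curve, each divided by the order of the stabilizer.
\end{itemize}
For $s=1$, (L1) is \cite[Theorem 2.11, Propositions 2.16 and 2.17]{CJRS22}, as used in \cite[\S5]{CJR21}. The combinatorial finiteness needed there holds because the contact orders at the nodes form an acyclic flow with prescribed divergence. The general case follows by taking fiber products \cite{AC14}.

Contact orders at markings are non-negative. By (L2), if a bubble $T$ is attached at a point $p$ of a component that is not mapped into $D_j$, then
\begin{equation}\label{eq:contact}
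\deg\cO(D_j)|_T\le0,\quad\text{with equality if } f(p)\notin D_j.
\end{equation}

\subsection{Quasimaps}
A \emph{quasimap} is a pre-stable marked curve $C$ with a line bundle $M$ and sections $x_i$ of $M\otimes(\wl_C)^{q_i}$ whose common zeros, the \emph{base points}, are finitely many and not special. Quasimaps form an algebraic stack $\fQ$, locally of finite type. At a non-special point $y$ put
\[\ell(y)=\min_i(\ord_yx_i+q_i).\]
If $y$ is not a base point, then $\ell(y)\le q_+$. The quasimap is \emph{$A$-stable} if $\ell(y)\le A$ for all $y$, and $\deg M|_Z+A\deg\wl|_Z>0$ for all components $Z$. Both conditions are open. We often use the identity
\begin{equation}\label{eq:deg}
\deg M|_Z=\deg\dv(x_i|_Z)-q_i\deg\wl|_Z\qquad\text{if } x_i|_Z\ne0.
\end{equation}

\begin{proposition}\label{prop:Q}
The $A$-stable quasimaps with fixed $g$, $n$ and $\deg M$ form a proper Deligne--Mumford stack.
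\end{proposition}

This is the case of projective space in \cite[Theorems 2.4 and 2.5]{CGLLZ}. We give a direct proof in Section~\ref{sec:proper}, because its steps are needed again for Theorem~\ref{thm:C}.

\subsection{Collapsing the bubbles}
A contraction satisfies $\rho_*\cO=\cO$ and $R^1\rho_*\cO=0$, so it extends uniquely to every deformation of $C$. Hence the stack of contractions is \'etale over the stack of pre-stable curves. Each node $\nu$ lying on a bubble cuts off a subtree of the bubble. \'Etale locally on the base, these subtrees are Cartier divisors $T_\nu$ on the universal curve, and
\begin{equation}\label{eq:B}
\wl_C=\rho^*\wl_{C'}(B),\qquad B=\sum_\nu T_\nu .
\end{equation}

For a log $R$-map with bubbles, put $d_\nu=\deg f^*L|_{T_\nu}\ge0$. The bundle $f^*L(\sum d_\nu T_\nu)$ has degree zero on every collapsed component, so it descends to $C'$. So do the sections $x_i$, once multiplied by the canonical section of $\cO(\sum d_\nu T_\nu)$. We obtain a quasimap on $C'$ of degree $\beta(L)$. At the image of a bubble $T$, the order of $x_i$ is $\deg f^*L|_T+\ord_p(x_i|_Z)$.

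Let $\fR$ be the stack of log $R$-maps with bubbles that have the given discrete data and satisfy Definition~\ref{def:stable}(1). We have defined a morphism $\fR\to\fQ$. The preimage of the $A$-stable quasimaps is $\SR^A_{g,\ddata}(\fP,\beta)$. Every bubble has positive degree, so bubbles correspond to base points.

\subsection{The stack of logarithmic $R$-maps with bubbles}

\begin{proposition}\label{prop:rel}
The morphism $\fR\to\fQ$ is proper and of Deligne--Mumford type.
\end{proposition}

\begin{proof}
By (L1) we may forget log structures. Take a quasimap on $C'\to S$. The stack $Y=\fP\times_{\BC}C'$ is proper over $S$ with projective coarse space. By \cite[Theorem 1.4.1]{AV02}, the twisted stable maps $\cC\to Y$ of genus $g$, of degree $\beta(L)$ with respect to $L$, and of degree one over each component of $C'$ form a proper Deligne--Mumford stack over $S$. The fiber product $\fR\times_{\fQ}S$ consists of those maps with the given discrete data for which $C\to C'$ is a contraction inducing the given quasimap. This is a monomorphism of finite type, so it suffices to show that the conditions pass to the limit when $S=\spec R$.

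In the limit, $\rho\colon C\to C'$ preserves the genus and the markings, and its positive-dimensional fibers are trees of rational curves. Let $U\subset C'$ be the complement of the base points. Over $U$ the coarse map factors through the section defined by the quasimap, since it does so over $K$. A tree over a point of $U$ would thus be contracted by the stable map. It has at most two markings and attaching points in total, so it would contain an unstable component. Hence $\rho$ is an isomorphism over $U$, and is a contraction. The induced quasimap agrees with the given one on $U\cup C'_K$. The complement consists of finitely many smooth points of the surface $C'$, so they agree everywhere.
\end{proof}

Propositions~\ref{prop:Q} and \ref{prop:rel} prove the first assertion of Theorem~\ref{thm:A}. The second is Proposition~\ref{prop:hybrid}.

\section{The two virtual cycles}\label{sec:vir}

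In this section $\fP$ is smooth, $P$ and the $D_j$ are connected, and $\SR=\SR^A_{g,\ddata}(\fP,\beta)$. We follow the strategy of \cite[\S3]{CJR21}. The new points are the divisor $B$ and the arbitrary signs of the pole orders of $W$. Everything applies also to $\SR^{\fin}_{g,\ddata}(\fP,\beta)$ when it is proper, with $B=0$.

\subsection{The canonical theory}
Let $\fM$ be the stack of log maps to $\cA^s$ together with a contraction of the coarse curve, and let $\pi\colon\fC\to\fM$ be its universal curve. It is \'etale over the stack of log maps to $\cA^s$, so it is log smooth of pure dimension $3g-3+n$ \cite{AW18,CJRS22}. The bundle $\rho^*\wl_{C'}$ defines $\fC\to\BC$. The morphism
\[\cP=\fC\times_{\cA^s\times\BC}\fP\longrightarrow\fC\]
is smooth with relative tangent bundle $\cT$, and $\SR$ is open in its stack of sections. Therefore $R\pi_*f^*\cT$ is a perfect obstruction theory for $\SR\to\fM$ \cite{We21}.

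\subsection{Superpotentials}
Let $W\ne0$ be a function of weight one on $X=P\setminus D$. Let $r_j\in\ZZ$ be its pole order along $D_j$, and put $D_W=\sum r_jD_j$. Then $W$ is a section of $\LR(D_W)$, and $dW$ is a section of $\cT^\vee\otimes\LR(D_W)$. We call $W$ \emph{non-degenerate} if this section has no zero on $D$.

From now on $W$ is non-degenerate, all contact orders are zero, and the $\Lambda_i$ are as in \S\ref{ss:intro-vir}. We replace $\fM$ by an open substack of finite type on which the markings avoid the boundary, and which contains the images of all points of $\SR$ with evaluations in the $\Lambda_i$.

\subsection{Principalizing the boundary}
The Cartier divisor $E=D_W-B$ on $\fC$ is vertical, since the contact orders vanish. Let $Z$ be a component of a geometric fiber. Near the generic point of $Z$, the divisor $E$ is the pull-back of a monomial Cartier divisor $e_Z$, defined \'etale locally on $\fM$. The fractional ideals $\sum_Z\cO(e_Z)$ glue, because two adjacent components have the same $e_Z$ wherever the node between them is smoothed.

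Let $\fU\to\fM$ be the blow-up of this fractional ideal, followed by a functorial resolution of singularities. This is a variant of the principalization in \cite[\S3]{CJRS22}. It is an isomorphism over the locus of curves that have no bubbles and avoid the boundary. On $\fU$ the ideal becomes $\cO(\Delta)$ for a Cartier divisor $\Delta$. Near any point we have $\Delta\ge e_Z$ for all $Z$, with equality for some $Z$. We call the latter components \emph{maximal}.

The divisor $\pi^*\Delta-E$ is effective. Let $\tau$ be its canonical section. On a fiber, $\tau$ is generically non-zero on the maximal components and vanishes on the others.

If $n\ge1$, then $\Delta$ is effective, because a component carrying a marking has $e_Z=0$. The same holds if $D_W\ge0$, because a component outside the bubbles then has $e_Z\ge0$.

Let $\fU^\Lambda$ parameterize a point of $\fU$ together with maps from its marked gerbes to $X$ that lie in the $\Lambda_i$. It is \'etale over $\fU\times\prod\Lambda_i$, hence smooth. Let
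\[\UH\subset\SR\times_{\fM}\fU\]
be the closed substack where the evaluations lie in the $\Lambda_i$. It is proper over the corresponding closed substack of $\SR$, hence proper. Over $\fU^\Lambda$ it has the perfect obstruction theory $R\pi_*(f^*\cT(-\Sigma))$, where $\Sigma$ is the divisor of markings \cite[\S3.3]{CJR21}. This defines $[\UH]^{\vir}$.

\subsection{The canonical cosection}
By \eqref{eq:B}, the product $\tau W$ is a morphism over the universal curve from $\cP$ to the total space of $\wl(\pi^*\Delta)$. It vanishes at markings mapped to the $\Lambda_i$. It therefore induces
\begin{equation}\label{eq:H}
\UH\longrightarrow\fH\longrightarrow\fU^\Lambda,
\end{equation}
where $\fH$ is the total space of the vector bundle $\pi_*\omega\otimes\cO(\Delta)$ and $\omega=\wl(-\Sigma)$. As a stack of sections, $\fH$ has the obstruction theory $R\pi_*\omega\otimes\cO(\Delta)$, with obstruction sheaf $\cO(\Delta)$. Obstruction theories of sections are functorial, also relative to the markings (\cite{We21}, \cite[\S4]{ACGS}). So the two theories are compatible through $R\pi_*(\tau f^*dW)$. On first cohomology we get the cosection
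\[\sigma\colon R^1\pi_*\big(f^*\cT(-\Sigma)\big)\longrightarrow\cO(\Delta).\]
Let $\SZ\subset\UH$ be the closed locus where $\sigma$ is not surjective.

\begin{lemma}\label{lem:degeneracy}
The locus $\SZ$ is disjoint from the support $|\Delta|$. At a point of $\SZ$, every component outside the bubbles maps to $\crit(W)$.
\end{lemma}

\begin{proof}
By Serre duality, $f\in\SZ$ if and only if $\tau f^*dW=0$. This says that every maximal component $Z$ maps to the zero locus of $dW$, which is $\crit(W)\subset X$. Then neither $Z$ nor any adjacent component lies in $D$, so for these components only $-B$ contributes to $E$.

Suppose that $Z$ lies in a bubble, and let $Z'$ be its neighbor in the direction of the attaching point. Then $e_{Z'}-e_Z$ is the non-zero effective divisor along which the node $Z\cap Z'$ persists. This contradicts maximality. Hence $Z$ lies outside the bubbles, and $\Delta=e_Z=0$ near $f$. Its neighbors $Z'$ outside the bubbles have $e_{Z'}=0$, so they are maximal too. The lemma follows because $C'$ is connected.
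\end{proof}

\subsection{The comparison theorems}
Near $\SZ$, the cosection $\sigma$ takes values in $\cO$. It defines a localized virtual cycle $[\UH]_\sigma\in A_*(\SZ)$ \cite{KL13}. On $V=\UH\setminus\SZ$ it is surjective. As in \cite[\S6.5]{CJR21}, removing the quotient $\cO(\Delta)$ gives a perfect obstruction theory on $V$, with a cycle $[V]^{\mathrm{tred}}$ of one dimension higher. Put
\[[\Delta]^{\red}=\Delta\cdot[V]^{\mathrm{tred}}.\]
This cycle is supported on the preimage of $|\Delta|$, which is closed in $\UH$. For effective $\Delta$ it is the reduced boundary cycle of \cite{CJR21}.

\begin{theorem}\label{thm:comparison}
We have $[\UH]^{\vir}=[\UH]_\sigma+[\Delta]^{\red}$. If $n\ge1$ or $D_W\ge0$, then $\UH$ has a reduced perfect obstruction theory, equal to the canonical one away from $\Delta$, and $[\UH]^{\red}=[\UH]_\sigma$.
\end{theorem}

\begin{proof}
The stacks $\fH$ and $\fU^\Lambda$ in \eqref{eq:H} are smooth. Hence $\sigma$ descends to the absolute obstruction sheaf, and the intrinsic normal cone lies in its kernel \cite[\S\S6.3--6.5]{CJR21}. These statements use only the line bundle $\cO(\Delta)$, so they hold whether or not $\Delta$ is effective.

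Regard $\sigma$ as a meromorphic cosection with degeneracy locus $\SZ\sqcup|\Delta|$. By \cite[Theorem 1.1]{KL13}, the class $[\UH]^{\vir}$ is the push-forward of a localized class on this locus. Its part on $\SZ$ is $[\UH]_\sigma$. Near $|\Delta|$, the cosection is a surjection onto $\cO(\Delta)$. There the localized Gysin map is by definition the Gysin map of the kernel followed by intersection with $\Delta$. So the part on $|\Delta|$ is $[\Delta]^{\red}$.

Under the hypothesis of the second assertion, $\Delta$ is effective. We then have the sequence \eqref{eq:H} with compatible obstruction theories, the obstruction sheaf of $\fH$ is $\cO(\Delta)$, and $\sigma$ is surjective along $\Delta$. In this situation \cite[Theorems 6.1 and 6.4]{CJR21} produce a perfect obstruction theory and a cosection with values in $\cO$. They agree with the given ones away from $\Delta$, the cosection is surjective along $\Delta$, and its localized cycle represents the new virtual cycle $[\UH]^{\red}$. A localized cycle depends only on a neighborhood of the degeneracy locus, so this cycle is $[\UH]_\sigma$.
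\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Hybrid models}
Let $\fP$ be a hybrid target, with $\cH$, $\infty$ and $\tilde r$ as in \cite[\S1.3]{CJR21}. Its base may be singular. Choose $k_0$ and $m$ such that $\cH^m$ is globally generated and
\[L_0=\big(\LR\otimes\cH^{k_0}\otimes\cO(\tilde r\infty)\big)^m\]
descends to a very ample bundle on $\bar P$. A section of $L_0\otimes\LR^q$ is a polynomial of $R$-charge $m+q$ in the fiber coordinates. Such a polynomial has a pole of order $\tilde r(m+q)$ along $\infty$. Thus $q_-=-m$ and $q_+=0$, and the $x_i$ with $q_i<0$ vanish on $\infty$. Polarize $\fP$ by $L=L_0\otimes\cH^{mk}$ with $k\ge3$, which has the same $q_\pm$, and take $0<A<1/2$.

\begin{proposition}\label{prop:hybrid}
With these choices there are no bubbles, and $A$-stability is the stability of \cite[\S1.3.4]{CJR21}.
\end{proposition}

\begin{proof}
Let $T$ be a bubble attached to $Z$, so that $\deg L|_T\ge1$. If $f(Z)\subset\infty$, the left side of Definition~\ref{def:stable}(2) is at least $1>A$. Otherwise $\deg\cO(\infty)|_T\le0$ by \eqref{eq:contact}, which forces $\deg\cH|_T\ge1$. The left side is then at least $mk-m>A$. So there are no bubbles.

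Condition (3) is now the inequality of \cite{CJR21} for the parameters $k_0+k$ and $\delta=A/m$. It remains to see that it does not depend on $k\ge3$ or $A\in(0,1/2)$. By \eqref{eq:deg} for $L_0$, it holds on every component with $\deg\cH|_Z>0$ or $\deg\wl|_Z>0$. On the others it is equivalent to $\deg L_0|_Z\ge1$.
\end{proof}

For a smooth hybrid model we have $B=0$ and $D_W=\tilde r\infty$, and $\Delta$ is $\tilde r$ times the divisor of maximal degeneracy. Theorem~\ref{thm:comparison} then pushes forward to the two comparison theorems of \cite{CJR21}.

\subsection{General gauged linear sigma models}

\begin{proposition}\label{prop:compactify}
Let $(X,W,h)$ be a GLSM target. There are a smooth target with $P\setminus D=X$ and a number $A>q_+$ such that:
\begin{enumerate}
\item $W$ is non-degenerate;
\item no $A$-stable map has a bubble attached at a point that maps to $X$;
\item the $A$-stable maps with image in $[X/\Gm]$ are the $\infty$-stable $R$-maps.
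\end{enumerate}
\end{proposition}

\begin{proof}
Since $h$ is affine, $\bar X$ is an invariant closed subscheme of an equivariant vector bundle over $\PP^m$. Let $P_0$ be its closure in the projective completion. The complement of $\bar X$ in $P_0$ is a Cartier divisor $D_0$, which is ample over $\PP^m$. Let $P_1\supset X$ be the given smooth target, and let $P_2$ be the closure of $X$ in $P_1\times P_0$. The preimage of $\bar X$ in $P_2$ is $X$, because $X\to\bar X$ is proper.

The divisor $W^{-1}(0)\subset X$ is smooth away from the proper substack $\crit(W)$. By functorial resolution there is an equivariant projective morphism $P\to P_2$, an isomorphism over $X$, such that $P$ is smooth, $D=P\setminus X$ has simple normal crossings, and the closure $Y$ of $W^{-1}(0)$ is smooth and transverse to all strata near $D$. At a point of $D\cap Y$ we have $W=y\prod z_j^{-r_j}$, where $y$ and the equations $z_j$ of the $D_j$ are part of a coordinate system. So $dW\ne0$ there. At a point of $D\setminus Y$, the log vector field $\zeta$ generating the action satisfies $dW(\zeta)=W$, and $W$ generates $\LR(D_W)$. This proves (1).

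Take any polarization $L_0$ of $P$ and any $A>q_+$. Let $H$ be the pull-back of $\cO_{\PP^m}(1)$. Polarize $P$ by $L=L_0\otimes H^k$ with $k>2(A-q_-)$, using the Segre embedding. This does not change $q_\pm$.

A bubble $T$ with $\deg H|_T>0$ violates Definition~\ref{def:stable}(2), since $k+q_->A$. So $T$ maps to a fiber of $P_0\to\PP^m$. If $T$ is attached at a point of $X$, then $D_0$ has degree zero on $T$ by \eqref{eq:contact}. Hence $T$ maps to a single point of $\bar X$, contrary to Definition~\ref{def:stable}(1). This proves (2).

Now let $f$ have image in $[X/\Gm]$. It has no bubbles by (2). If $\deg H|_Z>0$, then \eqref{eq:deg} for $L_0$ gives
\[\deg L|_Z+A\deg\wl|_Z\ge k-2(A-q_-)>0.\]
If $\deg H|_Z=0$, then $Z$ maps to a fiber $F$ of $h$, which is affine. Invariant functions on $F$ are constant along $Z$, so $Z$ maps to one fiber of $F\to F/\!/\Gm$. Some $x_i$ is non-zero on the unique closed orbit in that fiber, and therefore on the whole fiber. By \eqref{eq:deg},
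\[\deg L|_Z+A\deg\wl|_Z=(A-q_i)\deg\wl|_Z .\]
So $f$ is $A$-stable exactly when it is representable and $h\circ f$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Section~\ref{sec:vir} to the target of Proposition~\ref{prop:compactify}. By (3), the stack $\SR^\circ$ is open in $\UH$. By (2) and Lemma~\ref{lem:degeneracy}, it contains $\SZ$. On $\SR^\circ$ we have $\Delta=0$ and $\tau=1$, so the obstruction theory and the cosection are the usual ones. Hence $[\UH]_\sigma=[\SR^\circ]_\sigma$, and Theorem~\ref{thm:comparison} applies.
\end{proof}

\begin{example}[GIT quotients]\label{ex:GIT}
Let $X=[V^{ss}_G(\theta)/G]$ be as in \cite{FJR18}, where all semistable points are stable and $\Gamma$ is generated by $G$ and the $R$-charge. A good lift is a character $\vartheta$ of $\Gamma$ extending $\theta$ such that $V^{ss}_\Gamma(\vartheta)=V^{ss}_G(\theta)$. Then finitely many $\Gamma$-semi-invariants of a common weight $\vartheta^d$ have no common zero on $X$. Their non-vanishing loci in $\bar X$ are affine, so they define $h$.

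For $e\gg0$, the set $V^{ss}_G(\theta)$ lies in the stable locus of $\PP(V\oplus\bk)$ for the linearization $\cO(e)\otimes\theta$. Kirwan's canonical partial desingularization \cite{Ki85} therefore embeds $X$ as an invariant open substack of a smooth target. Thus Theorem~\ref{thm:B} applies to every non-zero superpotential on $X$ with proper critical locus.
\end{example}

\begin{example}
Let $X=\A^2$ with weights $(2,-1)$ and $W=xy$. Theorem~\ref{thm:B} applies. Every smooth equivariant compactification of $X$ has the log weight $-1$ at the origin, so bubbles are needed by Theorem~\ref{thm:C}(2).
\end{example}

\subsection{Targets with non-negative log weights}
A smooth hybrid target has non-negative weights along its zero section, and log weights zero along $\infty$. A smooth projective toric stack with its full toric boundary has log weights zero for every $R$-charge in its torus. Non-negativity is preserved by fiber products over $\BC$ and by blowing up closed strata. Theorem~\ref{thm:C}(1) applies to all the targets obtained in this way.

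\section{Properties of the stack of stable quasimaps}\label{sec:proper}

In this section we prove Proposition~\ref{prop:Q}.

\subsection{Boundedness}
Apart from the unmarked $\PP^1$, a component has $\deg\wl|_Z>0$, $=0$ or $=-1$. By \eqref{eq:deg} and stability, $\deg M|_Z+A\deg\wl|_Z$ is then at least $A-q_+$, $1$ or $\lfloor A\rfloor+1-A$ respectively. The sum of these numbers over all components is fixed. Hence the number of components and the multidegree of $M$ are bounded, and the stack is of finite type.

\subsection{The set-up of the valuative criterion}
Let $\xi$ be a quasimap over $K$. We may normalize the curve and mark the preimages of the nodes. Indeed, extensions of the pieces glue uniquely, because they have no base points at the markings and $\PP^N$ is separated. So assume that $C_K$ is smooth and connected.

A \emph{model} is a pre-stable marked curve over $R$ extending $C_K$. Models are normal, so $\xi$ has at most one extension to a given model. Inserting bridges at special points preserves $\wl$, so an extension pulls back along such an insertion. The new bridges carry no base points.

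Let $y$ be a non-special point of the special fiber, with local coordinate $z$. There we write
\[x_i=g_i(z)\,dz^{q_i},\qquad g_i\in R[[z]]\text{ not all divisible by }t.\]
A component $T$ lying over $y$ in a finer model has a coordinate $w=(z-a)/\epsilon$ with $v(a),v(\epsilon)>0$. We call $T$ a \emph{subdisc} of $y$, and we translate $z$ so that $a=0$. Up to a common factor, the sections on $T$ are then
\begin{equation}\label{eq:zoom}
x_i=\epsilon^{q_i}g_i(\epsilon w)\,dw^{q_i}.
\end{equation}
By the \emph{zeros} of $\xi$ we mean the unmarked zeros in $C_K$ of those $x_i$ that are not identically zero. If no zero specializes to $y$, then each non-zero $g_i$ is a power of $t$ times a unit, and $y$ is not a base point.

\begin{lemma}\label{lem:models}\leavevmode
\begin{enumerate}
\item If the zeros of $\xi$ specialize to non-special points of a model, then $\xi$ extends after inserting bridges.
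\item Let $Z$ be a tail, or a bridge with $\deg M|_Z=0$, in the reducible special fiber of an extension. Then $\xi$ extends to the model obtained by contracting $Z$. If $Z$ is a tail and $x_i$ is non-zero at its node, then $x_i$ vanishes to order $\deg\dv(x_i|_Z)$ at the image of $Z$.
\item Suppose that $\xi$ extends to two different models $C_1$ and $C_2$, neither of which has a component with $\deg M|_Z=\deg\wl|_Z=0$. After possibly exchanging them and inserting a bridge in $C_1$, some component $T$ of $C_2$ is a subdisc of a non-special point of $C_1$, and has no special point other than possibly $w=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near a special point, in a frame of $\wl$, the ratios of the non-zero $x_i$ are monomials times units. A toric blow-up resolves them, and after a base change it is an insertion of bridges. The line bundle and the sections are now defined away from finitely many smooth points of the surface, and they extend across these.

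(2) A tail is contracted to a smooth point, across which the line bundle and the sections extend. Both numbers in the last assertion count the zeros of $x_i$ on $C_K$ that specialize to $Z$. On a bridge of degree zero, some $x_i$ has no zero. The sections $x_j/x_i$ of powers of $\wl$ then extend across the image of $Z$ by normality.

(3) Let $C_3$ be the minimal model dominating $C_1$ and $C_2$. No tail or bridge of $C_3$ is contracted in both. If neither morphism contracts a tail, then both are insertions of bridges, and the two extensions have the same pull-back. A bridge contracted in one model then gives a component with $\deg M=\deg\wl=0$ in the other. This is excluded, so $C_1=C_3=C_2$, a contradiction.

We may therefore assume that a tail $T$ is contracted in $C_1$. It survives in $C_2$, where no point of $T^\circ\cong\A^1$ is special. Suppose that its image in $C_1$ is a special point, and let $x$ be a coordinate of the marking or of one branch of the node. Along $T^\circ$ we have $x=\epsilon'\cdot(\text{unit})$ with $\epsilon'\in R$, and a unit on $\A^1$ is constant. So $T^\circ$ maps to a non-special point of the bridge inserted by blowing up $(x,\epsilon')$. In either case $T$ is a subdisc, and $w$ is regular on $T^\circ$.
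\end{proof}

\subsection{Separatedness}
Suppose that $\xi$ has two different $A$-stable extensions. Take $T$ as in Lemma~\ref{lem:models}(3). It is a subdisc of a point $y$ with $\ell(y)\le A$. Write $g_i=\sum_kc_{ik}z^k$. By \eqref{eq:zoom}, the monomials $w^k$ that occur in $x_i|_T$ are given by the pairs $(i,k)$ minimizing
\begin{equation}\label{eq:newton}
v(c_{ik})+(k+q_i)v(\epsilon).
\end{equation}
The minimum is at most $\ell(y)v(\epsilon)$. Hence every non-zero $x_i|_T$ is a polynomial whose degree $k_i$ satisfies $k_i+q_i\le A$.

If $w=\infty$ is special, choose $x_i$ non-zero there. Then $\deg M|_T=k_i+q_i\le A$ by \eqref{eq:deg}. If it is not special, then \eqref{eq:deg} gives $\ell(\infty)=\deg M|_T-\max_i(k_i+q_i)$, so $\deg M|_T\le2A$. In both cases $T$ is unstable, a contradiction.

In particular the automorphism groups are proper. They are also affine, except possibly on an unmarked smooth curve of genus one. There they preserve a divisor of degree $\deg M>0$. So they are finite, and the stack is Deligne--Mumford.

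\subsection{Stable reduction}\label{ss:existence}
Let $\xi$ be $A$-stable. Choose a model in which the markings and the zeros are disjoint sections in the smooth locus. At each zero $z=0$, blow up $(z,\epsilon)$ with $v(\epsilon)\gg0$. The minimizers of \eqref{eq:newton} then have the least value of $k+q_i$ among all non-zero $c_{ik}$. This value is at most $A$, because $\xi$ is stable. By Lemma~\ref{lem:models}(1) we obtain an extension with $\ell\le A$ everywhere.

Suppose that the special fiber is reducible and has an unstable component $Z$. Then $Z$ is a bridge of degree zero or a tail with $\deg M|_Z\le A$. Contract it. At the image of a tail we have $\ell\le\deg M|_Z\le A$, by Lemma~\ref{lem:models}(2) and \eqref{eq:deg}. After finitely many steps the special fiber is stable or irreducible. An irreducible fiber is stable as well, because $\deg M+A(2g-2+n)>0$. This proves Proposition~\ref{prop:Q}.\qed

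\section{Logarithmic $R$-maps without bubbles}\label{sec:fin}

In this section we prove Theorem~\ref{thm:C}. The stack $\SR^{\fin}=\SR^{\fin}_{g,\ddata}(\fP,\beta)$ is the preimage in $\fR$ of the open substack of quasimaps with no base points and finitely many automorphisms. By Proposition~\ref{prop:rel} it is Deligne--Mumford, and both its boundedness and the valuative criterion can be checked on the associated quasimaps.

Until \S\ref{ss:negative}, all log weights are non-negative. We may assume that $P$ is connected and that no $x_i$ vanishes identically on $P$.

\subsection{The flow of the $R$-charge}
For $p\in P$ put $\mu(p)=\min\{q_i: x_i(p)\ne0\}$.

\begin{lemma}\label{lem:mu}
The function $\mu$ is constant on each stratum.
\end{lemma}

\begin{proof}
Let $S$ be the closure of a stratum. It is smooth and connected. If the claim fails, there are a point $p$ of the stratum and an index $i$ with $x_i|_S\ne0$ and $q_i<\mu(p)$. Let $p_0=\lim_{\lambda\to0}\lambda\cdot p$, and choose $i_0$ with $x_{i_0}(p_0)\ne0$. Then $q_{i_0}=\mu(p)$, so $x_i/x_{i_0}$ is a non-zero function of negative weight on $S$ near $p_0$. Its leading term is a polynomial of negative weight on $T_{p_0}S$. Hence $T_{p_0}S$ has a negative weight.

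The weights tangent to the stratum of $p_0$ are log weights. So the negative weight is that of $\cO(D_j)$ at $p_0$, for some $D_j$ not containing $S$. Pull back a power of $\cO(D_j)$ and of its canonical section along the orbit map $\A^1\to\bar P$ of $p$. An invariant section of an equivariant line bundle on $\A^1$ with negative weight at $0$ is zero. Thus $p\in D_j$, a contradiction.
\end{proof}

A \emph{disc} is a morphism $u=[g_0:\dots:g_N]$ from $\spec R[[z]][1/t]$ to the image in $\bar P$ of one stratum. Let $v_i$ be the $t$-adic order of $g_i$. Call $i$ \emph{good} if $g_i$ is $t^{v_i}$ times a unit of $R[[z]]$. The disc is \emph{regular} if $\min_iv_i$ is attained at a good index, that is, if it has no base point.

\begin{lemma}\label{lem:flow}
If $u$ is a regular disc, then for every $s\ge0$ the minimum of $v_i+sq_i$ is attained at a good index. In other words, $\lambda\cdot u$ is regular whenever $v(\lambda)\ge0$.
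\end{lemma}

\begin{proof}
A regular disc extends to $\spec R[[z]]$. A multiple of $D_j$ is Cartier on $\bar P$, and its equation pulls back to zero or to a power of $t$ times a unit. So the special fiber $\spec k[[z]]$ also maps to a single stratum.

The set of $s\ge 0$ for which the claim holds is a finite union of closed intervals with rational endpoints, and it contains $0$. Suppose that $s_0$ is a right endpoint. Replacing $u$ by $t^{s_0}\cdot u$, we may assume that $s_0=0$ and $\min v_i=0$. For small $s>0$, the minimizers are the indices with the least $q_i$ among those with $v_i=0$. This least value is $\mu$ at the generic point of $\spec k[[z]]$. By Lemma~\ref{lem:mu} it equals $\mu$ at the closed point. Hence one of these $g_i$ is a unit, a contradiction.
\end{proof}

\subsection{Finiteness of automorphisms}
Consider a quasimap without base points on a smooth connected marked curve $Z$ with $\deg\wl\le0$, which sends $Z^\circ$ to one stratum. Call it \emph{constant} if it is a constant map to $\PP^N$ in the following frame of $\wl$. If $\deg\wl=0$, use a global frame. Otherwise use $dw$ for some affine coordinate $w$, with the marking, if there is one, at $w=\infty$.

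\begin{lemma}\label{lem:constant}
The following are equivalent: \textup{(a)} the quasimap has infinitely many automorphisms; \textup{(b)} it is constant; \textup{(c)} some $x_i$ has no zero on $Z$.
\end{lemma}

\begin{proof}
If $\deg\wl=0$, the identity component of the automorphism group of $Z$ fixes the frame, and the claim is clear. Let $\deg\wl=-e<0$, and let $u\colon\A^1\to\bar P$ be the map in the frame $dw$.

If $u$ is constant, then translations are automorphisms, and any $x_i$ that is non-zero at $\infty$ has no zero. So (b) implies (a) and (c).

Assume (a). For a suitable $w$, the automorphisms contain all translations or all scalings. In the first case $u$ is constant. In the second, $u(w)=t\cdot u(tw)$. The disc $t\cdot u$ is regular by Lemma~\ref{lem:flow}, so the right side is constant modulo $t$. Hence $u$ is constant.

Assume (c), say for $x_0$. Then $x_i/x_0=p_i(w)\,dw^{q_i-q_0}$ for polynomials $p_i$ of degree at most $e(q_0-q_i)$. So the disc $t^{-e}\cdot u(w/t)=[t^{e(q_0-q_i)}p_i(w/t)]$ is regular. By Lemma~\ref{lem:flow}, so is $[p_i(w/t)]$. Here $v_i=-\deg p_i$, and $i$ is good only if $p_i$ is constant. So all $p_i$ are constant.
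\end{proof}

\subsection{The valuative criterion}
Let $\xi$ be the quasimap of a $K$-point of $\SR^{\fin}$. As before, we treat each component of the normalization separately. By (L2), the germ of $\xi$ at a non-special point of any model is a disc. By the first paragraph of the proof of Lemma~\ref{lem:flow}, Lemma~\ref{lem:constant} applies to the special fiber of any extension without base points.

Suppose that there are two different extensions with no base points and finitely many automorphisms. Lemma~\ref{lem:models}(3) gives a component $T$ of one of them, with at most one special point, that is a subdisc of a regular disc $u$. By \eqref{eq:zoom}, the map on $T$ is the reduction of $(\epsilon\cdot u)(\epsilon w)$. Since $\epsilon\cdot u$ is regular, this is constant, contradicting Lemma~\ref{lem:constant}.

For existence, start with the model of \S\ref{ss:existence}. At a zero $z=0$ of $\xi$, not all $g_i(0)$ vanish, so $u(\epsilon w)$ is regular for $v(\epsilon)\gg0$. By Lemma~\ref{lem:flow}, so is $\epsilon\cdot u(\epsilon w)$. Thus Lemma~\ref{lem:models}(1) gives an extension without base points. Contract constant tails and bridges one at a time. By Lemmas~\ref{lem:constant}(c) and \ref{lem:models}(2), this creates no base points. If we reached an irreducible special fiber with infinitely many automorphisms, some $x_i$ would have no zero on it, and hence no zero on $C_K$. Then $\xi$ would have infinitely many automorphisms. So the process ends with the required extension.

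\subsection{Boundedness}
A non-constant tail can have non-positive degree for $L\otimes\LR^{q_+}$, so the argument of Section~\ref{sec:proper} does not apply. Instead we bound the tails one value of $\mu$ at a time, using an algebraic form of symplectic cuts \cite{Le95}.

Fix an integer $b\in[q_-,q_+]$ and put $c=b+\frac12$. Let $d>0$ be even and divisible by all non-zero $2(q_i-q_j)$. Then the polytope
\[\Pi=\Big\{\alpha\in\mathbb R_{\ge0}^{N+1}:\ \sum\alpha_i=d,\ \ q\cdot\alpha\le cd\Big\}\]
has integral vertices. Let $I\subset\cO_P$ be the base ideal of the monomials $x^\alpha$ with $\alpha\in\Pi\cap\ZZ^{N+1}$. Its zero set is $\{\mu>c\}$, which is a union of strata.

\begin{lemma}\label{lem:cut}
There is an equivariant log blow-up $\widetilde P\to P$ on which $I$ becomes $\cO(-F)$, for an effective Cartier divisor $F$ supported on the boundary.
\end{lemma}

\begin{proof}
Let $\widetilde P$ be the normalized blow-up of the smallest monomial ideal containing $I$. By \cite[\S\S2.1--2.2]{ATW20}, following Koll\'ar, it is toroidal, and $I\cO_{\widetilde P}=\cO(-F)\cdot I'$ with $F$ monomial and $I'$ not vanishing identically on any stratum. We must show that $I'$ is the unit ideal.

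Suppose that $I'$ vanishes at $p$. \'Etale locally at $p$, the stack $\widetilde P$ is the product of an affine toric variety with the stratum of $p$. Take an interior one-parameter subgroup of the first factor, with parameter $t$. Take an arc in the second factor, with parameter $z$, on which $I'$ is not identically zero. Together they give a regular disc $u$ for which $u^*I$ is not generated by a power of $t$.

On the other hand, linear programming duality gives
\[\min_{\alpha\in\Pi}\sum\alpha_iv_i=d\,\sup_{s\ge0}\Big(\min_i(v_i+sq_i)-sc\Big),\]
where indices with $g_i=0$ are omitted. By Lemma~\ref{lem:flow}, the right side does not change if we keep only the good indices. So the minimum on the left is attained at a vertex $\alpha$ supported on good indices. Then $g^\alpha$ generates $u^*I$ and is a power of $t$ times a unit, a contradiction.
\end{proof}

Let $f$ be a geometric point of $\SR^{\fin}$ with reducible source, pulled back to a standard log point. After a root of the base and an insertion of bridges, it lifts to a log $R$-map to $[\widetilde P/\Gm]$ \cite{AW18}. The tails do not change. On the new curve put
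\[\cN=L^d(-F)\otimes(\wl)^{cd}.\]
The total degree of $\cO(F)$ is a sum of contact orders at markings, so it is non-negative. Thus $\deg\cN\le d\big(\beta(L)+c(2g-2+n)\big)$.

Dividing the $x^\alpha$ by the equation of $F$ gives sections $y_\alpha$ with no common zero. If $y_\alpha|_Z\ne0$, then
\begin{equation}\label{eq:N}
\deg\cN|_Z=\deg\dv(y_\alpha|_Z)+(cd-q\cdot\alpha)\deg\wl|_Z .
\end{equation}
So $\deg\cN|_Z\ge0$ unless $Z$ is a tail, and $\deg\cN|_Z\ge-d(c-q_-)$ in any case. For a tail $Z$, let $\mu(Z)$ be the value of $\mu$ on $Z^\circ$.

\begin{lemma}\label{lem:tails}
A tail satisfies $\deg\cN|_Z\ge0$ if $\mu(Z)>b$, and $\deg\cN|_Z\ge1$ if $\mu(Z)=b$.
\end{lemma}

\begin{proof}
Let $\mu(Z)>b$. Take a point $p\in\widetilde P$ in the image of $Z^\circ$, and $\alpha$ with $y_\alpha(p)\ne0$. Along a general arc through $p$, let $v_i\ge0$ be the order of $x_i$. Then $v_j=0$ for some $j$. The point $\alpha$ minimizes $\sum\alpha_iv_i$ on $\Pi$, and the minimum is positive because $I$ vanishes at $p$. If $q\cdot\alpha<cd$, we could lower the sum by moving $\alpha$ slightly towards the $j$-th vertex of the simplex. So $q\cdot\alpha=cd$, and \eqref{eq:N} gives the first claim.

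Let $\mu(Z)=b$. Then $Z^\circ$ avoids the zero set of $I$. Since $Z$ is not constant, some $x_j|_Z\ne0$ has a zero on $Z^\circ$. If $q_j=b$, apply \eqref{eq:N} to $x_j^d$. This gives $\deg\cN|_Z\ge d-d/2\ge1$. If $q_j>b$, choose $i$ with $q_i=b$ and $x_i|_Z\ne0$. Apply \eqref{eq:N} to the monomial $x_i^{d-e}x_j^e$ with $q\cdot\alpha=cd$. This gives $\deg\cN|_Z\ge e\ge1$.
\end{proof}

Let $n_b$ be the number of tails with $\mu(Z)=b$. Summing over all components, we get
\[n_b\le d\big(\beta(L)+c(2g-2+n)\big)+d(c-q_-)\sum_{b'<b}n_{b'}.\]
By induction on $b$, the number of tails is bounded. Since $\deg\wl$ is fixed, so is the number of components with $\deg\wl|_Z>0$.

Return to the original curve. By \eqref{eq:deg}, the bundle $L\otimes(\wl)^{q_+}$ has degree at least $q_--q_+$ on tails and at least $0$ on the other components. On bridges, which are non-constant, it has degree at least $1$. Its total degree is fixed. Hence the number of bridges and the multidegree of $L$ are bounded. This completes the proof of Theorem~\ref{thm:C}(1).

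\subsection{Negative weights}\label{ss:negative}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Let $q\le-1$ be a log weight at $p$, and let $S$ be the stratum of $p$. The kernel of $\cT_p\to T_pS$ has weight zero, so there is an eigenvector $\eta\in T_pS$ of weight $q$.

We first construct a point of $\SR^{\fin}$ with derivative $\eta$ at a non-special point. In \'etale coordinates at $p$, set the equations of the $D_j$ through $p$ equal to $t$, and take the line with parameter $z$ and direction $\eta$ in the other coordinates. This gives a smooth affine curve $U$ over $R=\bk[[t]]$, a point $a$ of its special fiber $U_0$, and a map $u\colon U\to P$. After shrinking $U$, we have $u(U_K)\cap D=\emptyset$, and $u_0=u|_{U_0}$ has value $p$ and derivative $\eta$ at $a$. The frame $dz$ makes $u$ an $R$-map.

On the smooth completion of $U_K$, mark the points at infinity, the zeros that do not specialize to $a$, and three points specializing to distinct general points of $U_0$. With suitable stabilizers at the markings, $u$ becomes a representable log $R$-map over $K$. The stable model of this marked curve contains a neighborhood of $a$ in $U$, since the component through $a$ has at least three special points. Apply Lemma~\ref{lem:models}(1) to this model, and contract the bridges of degree zero. The resulting extension has no base points, no tails and no constant bridges. By Proposition~\ref{prop:rel}, its special fiber comes from a point $f_0\in\SR^{\fin}$. This map has a stable component $Z\ni a$ on which it agrees with $u_0$ near $a$.

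Now consider the $K$-point $t\cdot f_0$ of $\SR^{\fin}$, and suppose that it has a limit among log $R$-maps. The corresponding model of $Z_K$ dominates the constant model. After inserting bridges, the constant section $a$ passes through a non-special point. This point has a coordinate $w=z/\epsilon$ with $v(\epsilon)\ge0$. So $w\mapsto(\epsilon t)\cdot u_0(\epsilon w)$ extends to a morphism $\spec R[[w]]\to P$, and its derivative along $w=0$ lies in $T_pP\otimes R$. But this derivative is $\epsilon(\epsilon t)^q\eta$, whose valuation is $(1+q)v(\epsilon)+qv(t)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
Write the given number as $-a/r$ with integers $2\le a<r$. Let $\fP_1$ be the $r$-th root stack of $\PP(\LR^a\oplus\cO)$ along its section at infinity. Let $\fP=\fP_1\times_{\BC}\fP_1$, with trivial log structure. Its weights are $a$ and $-a/r$. On coarse spaces, an $R$-map to $\fP$ is a pair of meromorphic $a$-differentials, each of which may be identically $\infty$ on some components.

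Take a rational curve $Z_0$ with one marking, mapped to $(\infty,\infty)$. A \emph{chain of the first kind} consists of a tail and a bridge, with the maps
\[\big(w\,dw^a,\ 0\big)\qquad\text{and}\qquad\big(\infty,\ z^{a-1}(dz/z)^a\big).\]
They are glued at $w=\infty$ and $z=0$, and attached to $Z_0$ at $z=\infty$. A \emph{chain of the second kind} is obtained by exchanging the two factors. Attach $m$ chains of each kind. The result has finitely many automorphisms.

Let $\infty_1$ be the coarse divisor at infinity of the first factor. Then $\cO(\infty_1)$ has degree $a+1$ on each tail of the first kind, $a-1$ on each bridge of the second kind, $-a(2m-1)$ on $Z_0$, and zero elsewhere. Its total degree is $a$, and the same holds for the second factor. So $\beta$ does not depend on $m$.

It remains to lift these maps to $\fP$. Give each special point the stabilizer $\mu_r$. On each component take a divisor supported at the special points, as follows. At both nodes of a chain of the first kind, its coefficient is $a+1$ on the branch away from $Z_0$ and $-(a+1)$ on the other branch. At the node joining a chain of the second kind to $Z_0$, the coefficients are $a-1$ and $-(a-1)$ in the same way. At the marking the coefficient is $a$.

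The coefficients at each node are opposite, so the associated line bundles glue. The $r$-th power of the glued bundle has the multidegree of $\cO(\infty_1)$, and is isomorphic to it because the genus is zero. The equation of $\infty_1$ is non-zero only on the tails of the first kind and the chains of the second kind. There a multiple of the canonical section is an $r$-th root of it, and this root extends by zero to the rest of the curve. The second factor is treated in the same way.

Passing to the relative coarse space makes the lifted map representable. Only finitely many sectors can occur at the marking. Hence one of the stacks $\SR^{\fin}_{0,\ddata}(\fP,\beta)$ contains curves with $4m+1$ components for infinitely many $m$, and it is not of finite type.
\end{proof}

\end{document}
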